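\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Dimension Thresholds for Stationary Solutions of\\ Nonconvex Nonsmooth Empirical Risk Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

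\begin{document}
\maketitle

\begin{abstract}
\noindent We address two questions about nonconvex nonsmooth empirical risk minimization with $p$ parameters and $N$ samples: (a) how far apart its stationary solutions can be, and (b) when inference may be based on whichever one an algorithm returns. For difference-of-convex losses satisfying moment and small-ball conditions, all critical points near a nondegenerate population stationary point lie within $O(p/N)$ of each other. This order is attained by strict local minimizers, even along a single prescribed direction. Two sharp thresholds follow in a noisy amplitude-based phase retrieval problem. All local minimizers near the solution obey the central limit theorem if and only if $p=o(N^{1/2})$, and all of them predict consistently at a test point if and only if $p=o(N^{2/3})$. The global minimizer keeps both properties up to $p=N/\log^5N$. For truncated least squares, we give a polynomial-time algorithm that finds a strict local minimizer with any chosen coefficient shifted by order $p/N$. Beyond $p=\sqrt N$, it makes a null coefficient appear significant, with either sign.
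\end{abstract}

\begin{center}
\parbox{0.95\hsize}{{\bf KEY WORDS:}\; Statistical analysis; Stationary solutions; Growing dimension; Asymptotic distribution; Nonconvexity; Nonsmoothness; Phase retrieval problem.}
\end{center}

\section{Introduction}

Let $\omega,\omega^1,\dots,\omega^N$ be independent and identically distributed, and let $\cL(x;\omega)$ be a loss with parameter $x\in\R^p$. The population risk and the empirical risk are
\[
\cM(x)\triangleq\E\,\cL(x;\omega),\qquad \cM_N(x)\triangleq\frac1N\sum_{i=1}^N\cL(x;\omega^i).
\]
Classical asymptotics describe the global minimizer of $\cM_N$. When the loss is nonconvex and nonsmooth, an algorithm returns only a stationary solution, and we have little control over which one. A statistical theory that does not depend on the algorithm must therefore cover all of them.

Qi, Cui, Liu and Pang \cite{QCLP} proposed such a theory for losses that are not Clarke regular. In fixed dimension, they proved consistency of a restricted class of solutions, the $\varepsilon$-strong d-stationary points, and a $\sqrt N$-rate under further conditions. They asked whether sharper kinds of stationarity repay their computational cost. They left rates and limit laws for general piecewise smooth problems open.

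Consistency is now well understood. For smooth losses, the empirical and population stationary points correspond one to one \cite{MBM}. Regular and weakly convex losses are treated in \cite{SX,DD,Ruan}. Tian and Royset \cite{TR} prove uniform laws for the subdifferentials of definable losses without regularity. The one-to-one correspondence fails without smoothness: Wang, D\'iaz and Jiang \cite{WDJ} find empirical local minimizers near the population saddles of robust phase retrieval.

Results on inference for nonsmooth losses in growing dimension concern mainly convex problems. The normal approximation of He and Shao \cite{HS} for nonsmooth objectives requires $p^3=o(N)$ up to logarithms. The closest work to our upper bound is that of Chen, Fu, Tu and Zhang \cite{CFTZ}. For convex costs, they control subgradient increments down to the scale $p\log N/N$ and expand the computed solution with a remainder of order $(p/N)^{3/4}$, up to logarithms. These results do not determine how much the stationary solutions of a nonconvex problem can disagree.

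We determine the order of this disagreement, and with it the range of validity of the algorithm-free approach. Our contributions are the following.

\medskip
$\bullet$ For general difference-of-convex losses, the critical points near a nondegenerate population stationary point form a set of diameter $O(p/N)$ (Theorem~\ref{th:diam}). No Clarke regularity, definability or VC condition is used. When $p=o(\sqrt N)$, they all share one Gaussian limit (Corollary~\ref{co:clt}).

\medskip
$\bullet$ In noisy phase retrieval, the strict local minimizers extend on average at least $(R-o(1))p/N$ along every direction orthogonal to the signal, with an explicit $R>0$ (Theorem~\ref{th:phase}). This gives the exact thresholds $N^{1/2}$ for inference and $N^{2/3}$ for prediction (Corollary~\ref{co:thresholds}).

\medskip
$\bullet$ For truncated least squares, such local minimizers can be computed in polynomial time with high probability (Theorem~\ref{th:steer}).

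\medskip
This answers the question of \cite{QCLP} about sharpness. Below $\sqrt N$, even the weakest kind of stationarity has the limit law of the global minimizer. Above $\sqrt N$, even strict local minimality can be insufficient.

Several ingredients have precedents. Lemma~\ref{lm:convex} is a quantitative form of the convexity lemma \cite{Pollard}. Offsetting the size of a net by a small-ball probability is familiar from random matrix theory \cite{RV}. The gain from reassigning a single observation distinguishes Hartigan's clustering method from Lloyd's \cite{TV,Led}. Averaging over coordinates to obtain normality of most of them appears in \cite{BSZ}. Our proof of Theorem~\ref{th:phase} adapts an idea from the physics of dry friction: the mean friction force equals the energy lost in jumps per unit of displacement \cite{CN}.

\section{Problem Structures and Examples}\label{sec:examples}

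We assume throughout that
\[
\cL(x;\omega)=\cL_1(x;\omega)-\cL_2(x;\omega),
\]
where $\cL_1$ and $\cL_2$ are finite and convex in $x$. Their population and empirical means are denoted by $\cM_j$ and $\cM_{j,N}$.

In our examples, $\omega=(\xi,z)$ with $\xi\in\R^d$ and $z\in\R$. The parameter is a $k\times d$ matrix $x$, possibly with an additional column of intercepts. The loss has the \emph{index form} $\cL_j=\rho_j(u,z)$, where $u=x\xi$ plus any intercepts. Each $\rho_j(\cdot,z)$ is convex, and it is quadratic on the cells cut out by finitely many hyperplanes $\chi_l(u,z)=0$.

\begin{example}[Amplitude-based phase retrieval]\label{ex:phase}
For $\cL=(z-|u|)^2$, take $\rho_1=z^2+u^2+2z_-|u|$, $\rho_2=2z_+|u|$ and $\chi=u$. Here $z_\pm=\max(\pm z,0)$.
\end{example}

\begin{example}[Truncated least squares]\label{ex:trunc}
For $\cL=\min\{(z-u)^2,c^2\}$, take $\rho_1=(z-u)^2$, $\rho_2=((z-u)^2-c^2)_+$ and $\chi_\pm=z-u\pm c$.
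\end{example}

\begin{example}[Piecewise affine regression]\label{ex:pa}
Let $\cL=(z-m(u))^2$, where $m$ is the difference of two maxima of affine pieces. Normalize one piece to be zero and let $u$ list the others. Let the $\chi_l$ be the pairwise differences of all the pieces, and put
\[
\rho_2=C\Big(1+|z|+\sum_l|\chi_l|\Big)^2,\qquad \rho_1=\cL+\rho_2 .
\]
For large $C$, the upward jump in the slope of $\rho_2$ across each hyperplane exceeds the jump in the slope of $\cL$. Both functions are convex on each cell, so $\rho_1$ is convex.
\end{example}

\section{Concepts of Stationarity}

Put $D_N(x)\triangleq\partial\cM_{1,N}(x)-\partial\cM_{2,N}(x)$. We call $x$ \emph{critical} if $0\in D_N(x)$. Since $D_N(x)$ contains the Clarke subdifferential of $\cM_N$,
\[
\text{local minimizer}\ \Rightarrow\ \text{directional stationary}\ \Rightarrow\ \text{Clarke stationary}\ \Rightarrow\ \text{critical}.
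\]
Our upper bounds hold for all critical points, and our lower bounds are attained by strict local minimizers. Both therefore apply to every notion in between. The $\varepsilon$-strong d-stationary points of \cite{QCLP} are discussed in Remark~\ref{rm:strong}.

We write $\B_r(x)$ for a closed Euclidean ball and $G_n(x)\triangleq n^{-1}\sum_{i\le n}\nabla\cL(x;\omega^i)$. Besides Bernstein's inequality, we use three standard facts \cite{BLM,Ver}.
\begin{itemize}
\item A ball of radius $r$ in $\R^p$ has a $\delta$-net with at most $(1+2r/\delta)^p$ points.
\item On a class of sets of VC dimension $O(p)$, empirical frequencies are uniformly within $C\sqrt{(p+t)/N}$ of the probabilities, except with probability $e^{-t}$.
\item The singular values of an $n\times p$ standard Gaussian matrix are within $\sqrt p+t$ of $\sqrt n$, except with probability $2e^{-t^2/2}$.
\end{itemize}

\section{Diameter of the Set of Stationary Solutions}\label{sec:diam}

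\begin{assumption}\label{as:main}
There are a point $x^*$ and numbers $K\ge1$ and $q\in[0,p]$ such that, with $\varrho\triangleq1/(16K^2)$, the following hold for all $x,x'\in\B_{8\varrho}(x^*)$.

(a) $\cM$ is twice continuously differentiable on this ball and $\nabla\cM(x^*)=0$. The matrix $H\triangleq\nabla^2\cM(x^*)$ satisfies $\|H\|\le K$, $\|H^{-1}\|\le K$ and $\|\nabla^2\cM(x)-H\|\le K\|x-x^*\|$.

(b) For each fixed $x$, each $\cL_j$ is almost surely differentiable at $x$, with integrable value and gradient. For all integers $m\ge1$ and unit vectors $v$,
\[
\E\big[\cL_j(x')-\cL_j(x)-\nabla\cL_j(x)^\top(x'-x)\big]^m\le m!\,K^m\|x'-x\|^{m+1},
\qquad \E|v^\top\nabla\cL(x^*)|^m\le m!\,K^m.
\]

(c) For all $n\ge1$, $r>0$ and $w\in\R^p$,
\[
\PP\big(\|G_n(x)-w\|\le r\big)\le\big(Kr\sqrt{n/p}\,\big)^{p-q}+Ke^{-n/K}.
\]
\end{assumption}

The exponent $m+1$ in (b) is what one gets when a step of length $r$ crosses a kink with probability $O(r)$. Condition (c) is vacuous for $q=p$. Condition (a) allows saddle points, and it implies on $\B_{8\varrho}(x^*)$ that
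\begin{equation}\label{eq:bilip}
\|x-x'\|/(2K)\le\|\nabla\cM(x)-\nabla\cM(x')\|\le2K\|x-x'\|.
\end{equation}
The next result verifies (b) and (c) for Gaussian designs, with bounded $q$.

\begin{proposition}\label{pr:index}
Consider a loss in index form. Let $(\xi,\zeta)\sim\cN(0,I_{d+1})$. Let $z$ be a function of $(U\xi,\zeta)$ with $|z|\le K_0(1+\|U\xi\|+|\zeta|)$, where $U$ has $k'$ orthonormal rows. Suppose that $\|x^*\|\le K_0$ and that the following hold for $x$ in a fixed ball around $x^*$.
\begin{itemize}
\item[(i)] On each cell, $\|\nabla_u^2\rho_j\|\le K_0$ and $\|\nabla_u\rho_j\|\le K_0(1+\|u\|+|z|)$. Each $\chi_l$ is $K_0$-Lipschitz in $u$.
\item[(ii)] Each $\chi_l(u,z)$ is an affine function of $(\xi,\zeta)$ with variance at least $1/K_0$.
\item[(iii)] The vector $\psi=\nabla_u(\rho_1-\rho_2)$ satisfies $\E\psi\psi^\top\succeq I/K_0$.
\end{itemize}
Then Assumption~\ref{as:main}(b),(c) holds with $q\le2k(k+k'+1)$ and with $K$ independent of $d$.
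\end{proposition}

\begin{proof}
Let $r=\|x'-x\|\le1$, and let $v$ be the resulting change in $u$. By (i), the remainder in (b) is at most
\[
K_0\|v\|^2+2K_0(1+\|u\|+\|v\|+|z|)\,\|v\|\sum_l\one\{|\chi_l(u,z)|\le K_0\|v\|\}.
\]
The first term has the required moments. For the $l$th remaining term, write $\chi_l=b_1Z+b_0$, with $Z$ standard normal and $b_1^2\ge1/K_0$. Decompose $(\xi,\zeta)$ along $Z$. This gives a sub-Gaussian $Y\ge0$, independent of $Z$, such that $Y+C|Z|$ bounds both $\|v\|/r$ and $1+\|u\|+\|v\|+|z|$. On the event $\{a\le Y<a+1,\ b\le|Z|<b+1\}$, the indicator confines $Z$ to an interval of length $Cr(a+b+1)$. The $m$th moment of the term is therefore at most
\[
C^mr^{m+1}\sum_{a,b\ge0}(a+b+1)^{2m+1}e^{-b^2/2}\,\PP(Y\ge a)\le m!\,C_1^m\,r^{m+1}.
\]
Also, each projection of $\nabla\cL$ is a sum of $k$ products of sub-Gaussian variables. This proves (b).

For (c), put $q=k(k+k'+1)$; if $p<2q$, take $q=p$ instead. Condition on $(x\xi^i,U\xi^i,\zeta^i)$ for $i\le n$, which determines the $\psi_i$. The part of $G_n(x)$ orthogonal to the rows of $x$ and $U$ is then Gaussian, of dimension at least $p-q\ge p/2$. Its covariance is $n^{-1}\Psi_n\otimes I$, where $\Psi_n=n^{-1}\sum_i\psi_i\psi_i^\top$. By (iii) and Bernstein's inequality, $\Psi_n\succeq I/(2K_0)$ except with probability $Ce^{-n/C}$. Multiplying the largest value of the Gaussian density by the volume of a ball gives (c).
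\end{proof}

In Example~\ref{ex:pa}, condition (ii) says that the pieces have distinct slopes at $x^*$. In Example~\ref{ex:phase}, the proposition covers the additive Gaussian noise of \cite{QCLP} as well as the noise of Section~\ref{sec:phase}.

The following lemma turns finitely many function values into a bound on all subgradients in a ball.

\begin{lemma}\label{lm:convex}
Suppose that Assumption~\ref{as:main}(b) holds. Fix $j$, $x^0\in\B_\varrho(x^*)$, $r\le\varrho$ and $\eta\in(0,1/4]$. Except with probability $2(9/\eta)^p\exp(-\eta^2nr/(300K^2))$, all $x\in\B_r(x^0)$ and all $w\in\partial\cM_{j,n}(x)$ satisfy
\[
\big\|w-\nabla\cM_{j,n}(x^0)-\nabla\cM_j(x)+\nabla\cM_j(x^0)\big\|\le71K\sqrt\eta\;r.
\]
\end{lemma}

\begin{proof}
Put $\varphi_n(y)=\cM_{j,n}(x^0+y)-\cM_{j,n}(x^0)-\nabla\cM_{j,n}(x^0)^\top y$ and $\varphi=\E\varphi_n$. Both functions are convex and nonnegative, and $\varphi(y)\le K\|y\|^2$. Take an $\eta r$-net of $\B_{4r}(0)$ with at most $(9/\eta)^p$ points. At each net point, Bernstein's inequality applies with variance factor $128K^2r^3$ and scale $4Kr$. Outside an event of the stated probability, $|\varphi_n-\varphi|\le\eta r^2$ on the net.

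The convex hull of the net contains $\B_{3r}(0)$, so $\varphi_n$ and $\varphi$ take values in $[0,17Kr^2]$ there. Both are therefore $17Kr$-Lipschitz on $\B_{2r}(0)$. Hence $|\varphi_n-\varphi|\le35K\eta r^2$ on $\B_{3r/2}(0)$. For $\|y\|\le r$, $g\in\partial\varphi_n(y)$, a unit vector $v$ and $s=\sqrt\eta\,r$, convexity and (b) with $m=1$ give
\[
g^\top v\le\frac{\varphi_n(y+sv)-\varphi_n(y)}s\le\nabla\varphi(y)^\top v+Ks+\frac{70K\eta r^2}s .
\]
Maximizing over $v$ finishes the proof.
\end{proof}

Let $\cS_N$ be the set of critical points of $\cM_N$ in $\B_\varrho(x^*)$. In the rest of this section, $C$ depends only on $K$.

\begin{theorem}\label{th:diam}
Suppose that Assumption~\ref{as:main} holds. Let $t\ge0$, and suppose that $\ell\triangleq p+q\log(N/p)+t$ and $p$ are at most $N/C$. With probability at least $1-e^{-p-t}$, the set $\cS_N$ is nonempty and all $x,x'\in\cS_N$ satisfy
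\[
\|x-x^*\|\le C\sqrt{\frac{p+t}N},\qquad\|x-x'\|\le\frac{C\ell}N,\qquad|\cM_N(x)-\cM_N(x')|\le\frac{C\ell^2}{N^2}.
\]
\end{theorem}

For bounded $q$ and $p\ge\log N$, the diameter is thus $O(p/N)$. Without condition (c), it is $O(p\log(N/p)/N)$.

\begin{proof}
Split the sample into two nearly equal halves, and put $\kappa=1/(40K)$. Call $x^0$ \emph{$r$-regular} for a half if the conclusion of Lemma~\ref{lm:convex} holds for that half, for $j=1,2$, with right-hand side $\kappa r$. This fails with probability at most $\exp(Cp-Nr/C)$. If $x^0$ is $r$-regular for both halves, the sum rule for convex functions gives
\begin{equation}\label{eq:regular}
\|w-G_N(x^0)-\nabla\cM(x)+\nabla\cM(x^0)\|\le2\kappa r\qquad\text{for all }x\in\B_r(x^0),\ w\in D_N(x).
\end{equation}
We exclude four events below, each of probability at most $e^{-p-t}/4$.

\emph{Step 1: localization and existence.}
Bernstein's inequality on a net of the unit sphere gives $\|G_N(x^*)\|\le C\sqrt{(p+t)/N}$. Let $\bar r=C'\sqrt{(p+t)/N}$ with $C'$ large. By a union bound, $x^*$ is $r$-regular for every $r=2^{-j}\varrho\ge\bar r$. If $x$ is critical and $r/2<\|x-x^*\|\le r$, then \eqref{eq:bilip} and \eqref{eq:regular} give $r/(5K)\le\|G_N(x^*)\|$. This is impossible for $r\ge\bar r$, so $\cS_N\subseteq\B_{\bar r}(x^*)$.

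By \eqref{eq:regular} with $r=\varrho$, the map $x\mapsto x-H^{-1}D_N(x)$ sends $\B_\varrho(x^*)$ into itself. It is upper semicontinuous with nonempty compact convex values. Kakutani's theorem gives $\cS_N\ne\emptyset$.

\emph{Step 2: net points near a critical point are regular at all scales.}
Let $r_j=2^jD\ell/N$ for $0\le j\le J$, where $D$ is a large constant and $r_J\in(\varrho/2,\varrho]$. Take an $r_0$-net $\mathcal X$ of $\B_{\bar r}(x^*)$, with
\[
|\mathcal X|\le(3\bar r/r_0)^p\le(C\sqrt{N/p})^p.
\]
Since $p/N$ is small, a union bound shows that all points of $\mathcal X$ are $r_J$-regular.

For $j<J$, let $E_j$ be the event that some $x^0\in\mathcal X$ has $\|G_N(x^0)\|\le3Kr_j$ and fails to be $r_j$-regular for one of the halves. Given that half, the bound on $G_N(x^0)$ confines the mean gradient of the other half to a ball of radius $9Kr_j$. By independence and (c),
\[
\PP(E_j)\le2e^{Cp-Nr_j/C}\,|\mathcal X|\Big[\big(Cr_j\sqrt{N/p}\,\big)^{p-q}+Ke^{-N/(3K)}\Big].
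\]
The small-ball factor cancels the size of the net. Indeed $r_j\sqrt{N/p}\ge\sqrt{p/N}$, so
\[
|\mathcal X|\big(Cr_j\sqrt{N/p}\,\big)^{p-q}\le\big(C2^j\bar r\sqrt{N/p}\,\big)^p(N/p)^{q/2}\le e^{C(1+j)\ell}.
\]
Here we used $(1+t/p)^{p}\le e^{t}$. Also $|\mathcal X|Ke^{-N/(3K)}\le1$. Hence $\PP(E_j)\le\exp(C(1+j)\ell-2^jD\ell/C)$, and for large $D$ we may exclude $\bigcup_jE_j$.

Let $x\in\cS_N$, and choose $x^0\in\mathcal X$ within $r_0$ of $x$. Suppose that $x^0$ is irregular at some scale, and let $r_j$ be the largest such scale. Apply \eqref{eq:regular} at scale $r_{j+1}$ with $w=0$. It gives $\|G_N(x^0)\|\le2Kr_0+4\kappa r_j\le3Kr_j$, so $E_j$ occurs. Thus $x^0$ is regular at every scale.

\emph{Step 3: conclusion.}
Let $x'\in\cS_N$, and take the least $j$ with $\|x'-x^0\|\le r_j$. Applying \eqref{eq:regular} to $x$ and $x'$, and then \eqref{eq:bilip}, gives $\|x-x'\|\le8K\kappa r_j=r_j/5$. If $j\ge2$, then also $\|x-x'\|>r_j/2-r_0\ge r_j/4$, a contradiction. So $\|x-x'\|\le3r_0$. Finally, \eqref{eq:regular} bounds $D_N$ by $Cr_0$ on $\B_{2r_0}(x^0)$. Thus $\cM_N$ is $Cr_0$-Lipschitz there, which bounds the difference of values.
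\end{proof}

\section{Asymptotic Distribution of the Stationary Solutions}

Let $N\to\infty$ with $K$ fixed and $p+q\log(N/p)=o(N)$. Put
\[
\Delta_N\triangleq-H^{-1}G_N(x^*),\qquad\mathrm{rem}(x)\triangleq x-x^*-\Delta_N.
\]
For a unit vector $e$, the variable $\sqrt N\,e^\top\Delta_N$ has the usual sandwich variance. It is asymptotically normal by Lyapunov's theorem whenever this variance stays bounded away from zero. A limit law for stationary solutions therefore reduces to showing that $\sqrt N\,e^\top\mathrm{rem}(x)$ is negligible.

\begin{corollary}\label{co:clt}
Suppose that Assumption~\ref{as:main} holds.
\begin{itemize}
\item[(a)] For each measurable selection $x^N\in\cS_N$, there is a set of $(1-o(1))p$ coordinate vectors $e$, uniformly over which $\sqrt N\,e^\top\mathrm{rem}(x^N)\to0$ in probability.
\item[(b)] If $p+q\log(N/p)=o(\sqrt N)$, then for the same vectors
\[
\sup_{x\in\cS_N}\sqrt N\,|e^\top\mathrm{rem}(x)|\to0\quad\text{in probability.}
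\]
\item[(c)] Let $V$ be a subspace of dimension at least $p/2$. Then (a) holds for every unit $e\in V$ if the law of $\mathrm{rem}(x^N)$ is invariant under orthogonal maps of $V$. So does (b) if the law of the set $\mathrm{rem}(\cS_N)$ is invariant.
\end{itemize}
\end{corollary}

\begin{proof}
Step 1 above does not involve $q$ and gives $\sup_{\cS_N}\|x-x^*\|=O_\PP(\sqrt{p/N})$. Apply Lemma~\ref{lm:convex} at $x^*$ with $r=T\sqrt{p/N}$ for a fixed large $T$, and with $\eta=(p/N)^{1/5}$. The failure probability tends to zero. Together with Assumption~\ref{as:main}(a), this gives
\[
W\triangleq\sup_{x\in\cS_N}\|\mathrm{rem}(x)\|=o_\PP(\sqrt{p/N}).
\]
By concavity,
\[
\frac1p\sum_{j=1}^p\E\min\{1,N\,\mathrm{rem}_j(x^N)^2\}\le\E\min\{1,NW^2/p\}\to0 .
\]
Markov's inequality over $j$ proves (a). Part (b) follows from (a) and the diameter bound, with $t\to\infty$ and $t=o(\sqrt N)$.

For (c), sum over an orthonormal basis of $V$ instead. Under invariance all the terms are equal, so each tends to zero. For the statement about $\cS_N$, apply this argument to $\inf_{x\in\cS_N}|e^\top\mathrm{rem}(x)|$ and add the diameter.
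\end{proof}

Part (a) needs no condition like $p=o(\sqrt N)$, but it fixes the solution before the coordinate. The next two sections show that the additional condition in (b) is necessary.

\section{Application: Noisy Amplitude-based Phase Retrieval Problem}\label{sec:phase}

Let $\xi\sim\cN(0,I_p)$ and $\zeta\sim\cN(0,1)$ be independent. For a unit signal $\bar x$ and a fixed $\sigma>0$, we observe $z=|\bar x^\top\xi+\sigma\zeta|$ and minimize
\[
\cM_N(x)=\frac1N\sum_{i=1}^N\big(z_i-|x^\top\xi^i|\big)^2 .
\]
The noise enters before the modulus, so the amplitudes are nonnegative. This is also the objective of alternating minimization for a symmetric mixture of two regressions. Take $\bar x=e_1$, and put
\[
\nu=\sqrt{1+\sigma^2},\qquad a=\arctan(1/\sigma),\qquad\beta=\frac2\pi(\sigma+a),\qquad\gamma=\frac a{\sigma+a}.
\]
Standard normal variables with correlation $y$ have absolute product moment $\Gamma(y)=\frac2\pi(\sqrt{1-y^2}+y\arcsin y)$. Hence
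\[
\cM(x)=\nu^2+\|x\|^2-2\nu\|x\|\,\Gamma\big(x_1/(\nu\|x\|)\big).
\]
Since $\Gamma$ is even and strictly increasing on $[0,1]$, the minimizers are $\pm x^*$ with $x^*=\beta\bar x$. Near $x^*$, the risk is a fixed smooth function of $x_1$ and $\|x\|^2$, with $H=\operatorname{diag}(2,2\gamma,\dots,2\gamma)$. By Proposition~\ref{pr:index}, Assumption~\ref{as:main} holds with $K$ and $q$ bounded. For $e\perp\bar x$, the sandwich variance is $v\triangleq(\nu^2-\beta^2)/\gamma^2$.

Let $\cT_N\subseteq\cS_N$ be the set of strict local minimizers in $\B_\varrho(x^*)$. A maximum over an empty set is read as zero.

\begin{theorem}\label{th:phase}
Suppose that $\log^3N\le p\le N/\log^5N$. For every unit vector $e\perp\bar x$,
\[
\liminf_{N\to\infty}\ \frac Np\ \E\max_{x\in\cT_N}e^\top x\ \ge\ R\triangleq\frac{\sigma^2}{\arctan(1/\sigma)} .
\]
\end{theorem}

The proof moves the data along a flow that preserves their law, and follows a local minimizer. The flow changes the minimizer's objective value at a rate proportional to $e^\top x$. Each time a kink is crossed, the value drops by an amount proportional to the leverage of that observation. On average the first effect must make up for the second.

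\begin{proof}
Take $e=e_2$. Below, $C$ depends only on $\sigma$.

\emph{Step 1: the flow.}
Put $w=\xi_1+\sigma\zeta$, so that $z=|w|$, and put $g=\xi_2$. Write $\xi_1=w/\nu^2+(\sigma/\nu)n$, where $n$ is standard normal and independent of $w$. Define
\[
n(\theta)=n\cos\theta+g\sin\theta,\qquad g(\theta)=g\cos\theta-n\sin\theta .
\]
Let $\xi(\theta)$ have first coordinate $w/\nu^2+(\sigma/\nu)n(\theta)$, second coordinate $g(\theta)$, and the remaining coordinates unchanged. For every $\theta$, the pair $(\xi(\theta),z)$ has the original law.

Apply this to each observation. The design matrix becomes $A(\theta)=\tilde AJ_\theta$. Here $J_\theta$ is a linear isometry, and $\tilde A$ is the $N\times(p+1)$ standard Gaussian matrix with rows $(w/\nu,n,g,\xi_3,\dots,\xi_p)$. Let $\cE$ be the event that the following hold, with suitable deterministic $o(1)$ terms.
\begin{itemize}
\item The singular values of $\tilde A$ are $(1+o(1))\sqrt N$, and $\sum_{j\ge3}(\xi^i_j)^2\ge(1-o(1))p$ for all $i$.
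\item We have $\max_iz_i^2\le C\log N$ and $\|z\|^2/N=\nu^2+o(1)$.
\item The average of the entries of $z\circ|\tilde Ay|$ is within $o(1)$ of its mean, uniformly over unit $y$. Here $\circ$ denotes the entrywise product.
\item For all nonzero $y,y'$, the fraction of entries in which $\tilde Ay$ and $\tilde Ay'$ differ in sign is at most the angle between $y$ and $y'$ plus $C\sqrt{p/N}$.
\end{itemize}
The third property follows from Bernstein's inequality on a net, and the fourth from the VC bound. We have $\PP(\cE^c)=O(N^{-10})$. The event $\cE$ is invariant under the flow.

\emph{Step 2: energy balance.}
For $s\in\{\pm1\}^N$, let
\[
V(s,\theta)=\min_x\frac1N\|s\circ z-A(\theta)x\|^2,
\]
with minimizer $x(s,\theta)$. Since $z\ge0$, the minimum of the empirical risk at time $\theta$ is $V^*(\theta)=\min_sV(s,\theta)$. Call $s$ \emph{consistent} if $s_i(Ax)_i>0$ for all $i$. In that case $x(s,\theta)$ is a strict local minimizer of the empirical risk, with value $V(s,\theta)$.

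Let $P$ be the orthogonal projector onto the range of $A(\theta)$. Then $NV=\|z\|^2-\|P(s\circ z)\|^2$. Changing the sign $s_i$ therefore lowers $NV$ by
\begin{equation}\label{eq:flip}
4z_i^2P_{ii}-4z_i\,s_i(Ax)_i .
\end{equation}
This is at least $4z_i^2P_{ii}$ when $s_i(Ax)_i\le0$. On $\cE$ we have $P_{ii}\ge\|\xi^i(\theta)\|^2/\|A(\theta)\|^2\ge(1-o(1))p/N$.

Work on $\cE$, and put $T=(p/N)^{1/4}$. Start at $\theta=0$ from a minimizer $s(0)$ of $V(\cdot,0)$, which is consistent by \eqref{eq:flip}. Increase $\theta$, keeping $s$ fixed as long as it is consistent. Whenever it is not, flip violated signs one at a time until it is.

Between flips, $|\partial_\theta V|\le C$, because $\|x(s,\theta)\|\le C$ and $\|\dot A\|\le C\sqrt N$. Each flip lowers $V\ge0$ by at least a fixed positive amount, since almost surely all $z_i>0$. Hence there are finitely many flips, and the path $s(\theta)$ is defined on $[0,T]$. Let $\mathcal D$ be the total decrease of $V$ at the flips. Then
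\[
\int_0^T\partial_\theta V(s(\theta),\theta)\,d\theta=V(s(T),T)-V^*(0)+\mathcal D\ge V^*(T)-V^*(0)+\mathcal D .
\]
The flow preserves both $\cE$ and the law of the data, so
\begin{equation}\label{eq:balance}
\int_0^T\E[\partial_\theta V(s(\theta),\theta);\cE]\,d\theta\ge\E[\mathcal D;\cE].
\end{equation}

\emph{Step 3: location of the path.}
On $\cE$, the empirical risk converges to $\cM$ uniformly in $\theta$ and on bounded sets. Also $V(s(\theta),\theta)\le V^*(0)+CT$. Hence $x=x(s(\theta),\theta)$ satisfies $\cM(x)\le\cM(x^*)+o(1)$. Since $\cM$ depends only on $x_1$ and $\|x\|$, one of $\pm x$ belongs to $\cT_N(\theta)$, the set $\cT_N$ for the data at time $\theta$.

Fix $\theta$, and replace $(s,x)$ by $(-s,-x)$ if necessary. This does not change $\partial_\theta V$. Apply Theorem~\ref{th:diam} with $t=0$ to the data at time $\theta$. Except with probability $O(N^{-10})$,
\begin{equation}\label{eq:near}
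\|x-x^*\|\le C\sqrt{p/N},\qquad\#\{i:s_i\ne\sgn\xi_1^i(\theta)\}\le CN\sqrt{p/N}.
\end{equation}
Let $\mu=\min_{y\in\cS_N(\theta)}|y_2|$. Rotation invariance in $\bar x^\perp$ and the localization bound give $\E\mu^2\le C/N$, as in Corollary~\ref{co:clt}(c). Outside the exceptional event, the diameter bound gives
\begin{equation}\label{eq:second}
|y_2|\le\mu+Cp/N\qquad\text{for all }y\in\cS_N(\theta).
\end{equation}

\emph{Step 4: the rate of change.}
Let $r=s\circ z-Ax$. The first two columns of $A$ have derivatives $(\sigma/\nu)g(\theta)$ and $-n(\theta)$. The normal equations give $r^\top g(\theta)=0$ and $r^\top n(\theta)=-r^\top w/(\sigma\nu)$. Therefore
\[
\partial_\theta V=-\frac2N\,r^\top\dot Ax=-x_2\Lambda,\qquad\Lambda\triangleq\frac{2\,r^\top w}{\sigma\nu N}.
\]
A bivariate normal computation gives
\[
\E\big[(\sgn(\xi_1)|w|-\beta\xi_1)\,w\big]=\frac2\pi(\nu^2a+\sigma)-\beta=\frac2\pi\sigma^2a .
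\]
Put $\Lambda_0=4\sigma a/(\pi\nu)$. By \eqref{eq:near} and Bernstein's inequality, $|\Lambda-\Lambda_0|\le C\sqrt{p/N}\log N$ except with probability $O(N^{-10})$. By \eqref{eq:second}, replacing $\Lambda$ by $\Lambda_0$ changes the expectation by at most
\[
C(N^{-1/2}+p/N)\sqrt{p/N}\,\log N=o(p/N).
\]
Thus, uniformly in $\theta$,
\begin{equation}\label{eq:work}
\E[\partial_\theta V;\cE]\le\Lambda_0\,\E\max_{y\in\cT_N}(-y_2)+o(p/N).
\end{equation}

\emph{Step 5: the loss at the flips.}
Every index with $s_i(0)\ne s_i(T)$ is flipped at least once. By \eqref{eq:flip},
\[
\mathcal D\ge(4-o(1))\,\frac pN\cdot\frac1N\sum_iz_i^2\,\one\{s_i(0)\ne s_i(T)\}.
\]
Let $Z=N^{-1}\sum_iz_i^2\one\{\sgn\xi^i_1(0)\ne\sgn\xi^i_1(T)\}$. By \eqref{eq:near} at times $0$ and $T$, the average above is at least
\[
\min\{Z,\ \|z\|^2/N-Z\}-C\sqrt{p/N}\log N .
\]
The minimum accounts for the two choices of overall sign, and the last term is $o(T)$.

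We have $\xi_1(T)-\xi_1(0)=(\sigma/\nu)Tg+O(T^2(|n|+|g|))$. The density of $\xi_1$ at zero is $1/\sqrt{2\pi}$, and $\E[z^2\mid\xi_1=0]=\sigma^2$. Hence
\[
\E Z=(1+o(1))\,\frac{\sigma^2}{\sqrt{2\pi}}\cdot\frac\sigma\nu\,T\,\E|g|=(1+o(1))\,\frac{\sigma^3T}{\pi\nu}.
\]
By Bernstein's inequality, $Z=\E Z+o(T)$ with probability tending to one. So
\[
\E[\mathcal D;\cE]\ge(1-o(1))\,\frac{4\sigma^3}{\pi\nu}\,\frac{Tp}N .
\]
Combining this with \eqref{eq:balance} and \eqref{eq:work} gives $\E\max_{\cT_N}(-y_2)\ge(\sigma^2/a-o(1))\,p/N$. Reflecting the second coordinate completes the proof.
\end{proof}

\begin{corollary}\label{co:thresholds}
Suppose that $\log^3N\le p\le N/\log^5N$. Let $e\perp\bar x$ be a unit vector, and let $\xi^0\sim\cN(0,I_p)$ be independent of the data.
\begin{itemize}
\item[(a)] Every sequence of measurable selections $x^N\in\cT_N$ satisfies $\sqrt N\,e^\top x^N\xrightarrow{d}\cN(0,v)$ if and only if $p=o(N^{1/2})$.
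\item[(b)] $\max_{x\in\cT_N}|(x-x^*)^\top\xi^0|\to0$ in probability if and only if $p=o(N^{2/3})$.
\end{itemize}
Both statements remain true with $\cS_N$ in place of $\cT_N$. The global minimizer near $x^*$, with ties broken at random, has the limit in (a) and the consistency in (b) throughout the range of $p$.
\end{corollary}

\begin{proof}
By Step 3 above, with probability tending to one, the global minimizers lie in $\pm\cT_N$. Corollary~\ref{co:clt}(c) gives their limit law, as well as sufficiency in (a). The global minimizer has prediction error $O_\PP(\sqrt{p/N})$. Any other critical point in $\cS_N$ adds at most $C\|\xi^0\|p/N=O_\PP(p^{3/2}/N)$. This gives sufficiency in (b).

Let $x^+$ maximize $e^\top x$ over $\cT_N$. By \eqref{eq:second},
\[
\E(e^\top x^+)^2\le C(1/N+p^2/N^2).
\]
Suppose that $p/\sqrt N\to\tau\in(0,\infty)$ along a subsequence. Then $\sqrt N\,e^\top x^+$ is uniformly integrable and has mean at least $R\tau-o(1)$, so it has no centered limit. If $p/\sqrt N\to\infty$, the Cauchy--Schwarz inequality shows that $e^\top x^+\ge Rp/(2N)$ with probability bounded away from zero. Then $\sqrt N\,e^\top x^+$ is not tight. This proves necessity in (a).

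For (b), let $e$ be the direction of the projection of $\xi^0$ onto $\bar x^\perp$. This projection has length $(1+o_\PP(1))\sqrt p$. If $p/N^{2/3}$ stays bounded away from zero along a subsequence, then with probability bounded away from zero,
\[
(x^+-x^*)^\top\xi^0\ge Rp^{3/2}/(3N)-o_\PP(1).\qedhere
\]
\end{proof}

\section{Application: Truncated Least Squares}

We now show that local minimizers of this kind can be found efficiently and with high probability. Let $z=\bar x^\top\xi+\zeta$ with $(\xi,\zeta)\sim\cN(0,I_{p+1})$, and use the loss of Example~\ref{ex:trunc} with a fixed $c>0$. With $\phi$ the standard normal density, put
\[
\alpha=\PP(|\zeta|\le c),\qquad\gamma=\E[\zeta^2;|\zeta|\le c]=\alpha-2c\phi(c),\qquad\psi(r)=r\one\{|r|\le c\}.
\]
Then $\cM(x)=\Psi(1+\|x-\bar x\|^2)$, where $\Psi(y)=\E\min\{y\zeta^2,c^2\}$ is smooth, $\Psi'>0$ and $\Psi'(1)=\gamma$. By translation we may take $\bar x=0$. Proposition~\ref{pr:index} shows that Assumption~\ref{as:main} holds at $x^*=\bar x$ with bounded $q$, and
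\[
H=2\gamma I,\qquad\Delta_N=\frac1{\gamma N}\sum_i\psi(\zeta_i)\xi^i .
\]
Corollary~\ref{co:clt}(c) applies with $V=\R^p$. The limiting variance is $1/\gamma$ in every direction.

Fix $\eta\in(-1,1)$ and a unit vector $e$, rotated to be $e_1$. Write the design matrix as $[\,g\ \ B\,]$, where $g$ is its first column and $B$ has rows $b_i^\top$. Put $s=\sgn g$, $h=p/N$ and $\lambda=\eta ch/(2\alpha)$.

\medskip\noindent\textbf{Algorithm.} For every $t\in N^{-1}\mathbb Z$ within $h\log^3N$ of the ordinary least squares coefficient of $g$, do the following.
\begin{enumerate}
\item Put $w=z-tg-\lambda s$, and for $S\subseteq\{1,\dots,N\}$ let
\[
Q(S)=\min_u\sum_{i\in S}(w_i-b_i^\top u)^2+c^2(N-|S|).
\]
\item Start from $S=\{i:|w_i-b_i^\top u^0|\le c\}$, where $u^0$ is the least squares fit of $w$ on $B$. Add or remove single indices as long as this lowers $Q$ by at least $N^{-2}$.
\item Let $x^t$ be the least squares fit of $z$ on $[\,g\ \ B\,]$ over the final set $S$.
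\end{enumerate}
Return the $x^t$ with the smallest $|x_1^t-t|$. Each run makes at most $c^2N^3$ exchanges, so the number of arithmetic operations is polynomial in $N$.

\begin{theorem}\label{th:steer}
Suppose that $\sqrt N/\log N\le p\le N^{3/4}$. With probability tending to one, the algorithm returns a strict local minimizer $x\in\cS_N$ such that
\[
e^\top(x-\bar x-\Delta_N)=(\eta R'+o(1))\,\frac pN,\qquad R'\triangleq\sqrt{\frac2\pi}\;\frac{c^2\phi(c)}{\alpha\gamma}.
\]
Moreover, every residual of $x$ is at distance at least $(1-|\eta|-o(1))\,cp/(2\alpha N)$ from $\pm c$.
\end{theorem}

\begin{proof}
The algorithm is translation equivariant, apart from a shift of the grid, so take $\bar x=0$. We write $\lesssim$ and $\tilde O$ for bounds that hide powers of $\log N$. Fix a grid point with $|t|\le2h\log^3N$. Each estimate below fails with probability $O(N^{-10})$, so all of them hold simultaneously for these grid points. Put $\delta=h^{1/6}$ and $\mu=\sqrt{2/\pi}$. Note that $N^{-1/2}\lesssim h\le N^{-1/4}$.

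\emph{Step 1: the exchanges create a margin.}
Let $u$ attain $Q(S)$ for the final $S$, and put $r=w-Bu$. The function $F(u)=N^{-1}\sum_i\min\{(w_i-b_i^\top u)^2,c^2\}$ satisfies $F(u)\le Q(S)/N\le F(u^0)$. We have $\|w-\zeta\|_\infty\lesssim h$ and $\|u^0\|\lesssim\sqrt h$. The VC bound for slabs gives $F(u)=\Psi(1+\|u\|^2)+\tilde O(\sqrt h)$ uniformly in $u$. Hence $\|u\|^2\lesssim\sqrt h$ and $\|r-\zeta\|^2\lesssim N\sqrt h$.

It follows that $|r_i-\zeta_i|\le\delta$ for all but $\tilde O(N\delta)$ indices. By the stopping rule, $S$ agrees with $\{i:|r_i|\le c\}$ except where $|r_i^2-c^2|\le N^{-2}$. So $S$ differs from $\{i:|\zeta_i|\le c\}$ in $\tilde O(N\delta)$ indices. Consequently
\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_i(r_i\one\{i\in S\}-\psi(w_i))^2\lesssim N\delta,\qquad\frac1N\sum_{i\in S}r_i^2=\gamma+\tilde O(\sqrt\delta),\\
\frac1N\sum_{i\in S}|g_i|=\alpha\mu+\tilde O(\delta),\qquad\frac1N\sum_{i\in S}g_i^2=\alpha+\tilde O(\delta).
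\end{gathered}
\end{equation}
A union bound gives $\|B_I\|^2\lesssim p+|I|$ for all sets $I$ of rows. Hence $\Sigma\triangleq B_S^\top B_S=\alpha N(I+o(1))$ in operator norm. The leverages therefore satisfy $h_i\triangleq b_i^\top\Sigma^{-1}b_i=(1+o(1))h/\alpha$, uniformly in $i$.

Removing $i\in S$ lowers $Q$ by $r_i^2/(1-h_i)-c^2$. Adding $i\notin S$ lowers it by $c^2-r_i^2/(1+h_i)$. The stopping rule thus yields
\begin{equation}\label{eq:margin}
|r_i|\le c-(1-o(1))\frac{ch}{2\alpha}\quad(i\in S),\qquad|r_i|\ge c+(1-o(1))\frac{ch}{2\alpha}\quad(i\notin S).
\end{equation}

\emph{Step 2: conditioning on what the exchanges have seen.}
The pair $(w,B)$ determines $S$, $u$ and $r$. Given this pair, the $g_i$ are independent, with densities proportional to $\phi(g)\phi(w_i+tg+\lambda\sgn g)$. Since $\|w\|_\infty\lesssim1$, these laws are uniformly sub-Gaussian. Expanding the density gives
\[
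m_i\triangleq\E[g_i\mid w,B]=-(t+\lambda\mu)w_i+\tilde O(h^2),\qquad\E[s_i\mid w,B]=-(t\mu+\lambda)w_i+\tilde O(h^2).
\]
Define $\Pi y=B\Sigma^{-1}B_S^\top y_S$. Row $i$ of $\Pi$ has norm $\sqrt{h_i}$, and $\Pi w=w-r$. For $y\in\{g,s\}$, split $y$ into its conditional mean and its fluctuation. This gives
\begin{equation}\label{eq:Pi}
|(\Pi y)_i|\lesssim\sqrt h+h(1+|r_i|)+h^2\sqrt p\lesssim N^{-1/8}(1+|r_i|).
\end{equation}
It also gives $\|B_S^\top y_S\|\lesssim N\sqrt h$, and hence $|g_S^\top(\Pi y)_S|\lesssim Nh$.

Next write
\[
g_S^\top r_S=\sum_{i\in S}r_im_i+\sum_i(r_i\one\{i\in S\}-\psi(w_i))(g_i-m_i)+\sum_i\psi(w_i)(g_i-m_i).
\]
The normal equations give $r_S^\top w_S=\|r_S\|^2$. So by \eqref{eq:sums}, the first sum is $-N\gamma(t+\lambda\mu)+\tilde O(Nh\sqrt\delta)$. The second is $\tilde O(\sqrt{N\delta})$, by \eqref{eq:sums} and conditional independence. The third differs from $\sum_i\psi(\zeta_i)g_i=N\gamma\,e^\top\Delta_N$ by a sum of independent centered terms of variance $\tilde O(h)$. By Bernstein's inequality this difference is $\tilde O(\sqrt{Nh})$. Altogether,
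\begin{equation}\label{eq:score}
g_S^\top r_S/N=\gamma\,(e^\top\Delta_N-t-\lambda\mu)+\tilde O(h\sqrt\delta).
\end{equation}

\emph{Step 3: refitting with the original response.}
Put $\vartheta=x^t_1-t$. The residual vector of $x^t$ is
\[
r'=r+(I-\Pi)(\lambda s-\vartheta g).
\]
Insert \eqref{eq:sums}, \eqref{eq:score} and the bound on $g_S^\top(\Pi y)_S$ into the normal equation $g_S^\top r'_S=0$. We obtain
\[
(\alpha+o(1))\,\vartheta=\gamma(t^*-t)+\tilde O(h\sqrt\delta),\qquad t^*\triangleq e^\top\Delta_N+\lambda\mu\,\frac{\alpha-\gamma}\gamma=e^\top\Delta_N+\eta R'h .
\]
The coefficient of $\vartheta$ is positive, so the fit $x^t$ is unique.

Both $t^*$ and the least squares coefficient of $g$ are $O(h\log^{3/2}N)$. The searched grid points thus lie in the range analyzed above, and one of them is within $1/N$ of $t^*$. The returned point therefore has $|\vartheta|\lesssim h\sqrt\delta$, and hence $|t-t^*|\lesssim h\sqrt\delta$. This proves the formula for $e^\top x$.

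By \eqref{eq:Pi},
\[
|r_i'-r_i|\le|\eta|\,\frac{ch}{2\alpha}+o(h)(1+|r_i|).
\]
With \eqref{eq:margin}, this shows that $|r'_i|<c$ for $i\in S$ and $|r'_i|>c$ otherwise, with the stated margin. Near $x$, the empirical risk is then a constant plus the strictly convex quadratic that $x$ minimizes. So $x$ is a strict local minimizer. Its coordinates are $t+\vartheta$ and $u+\Sigma^{-1}B_S^\top(\lambda s-\vartheta g)_S$, so $\|x\|\to0$ and $x\in\cS_N$.
\end{proof}

If $p/\sqrt N\to\infty$, the standardized statistic $\sqrt{\gamma N}\,e^\top(x-\bar x)$ can thus be sent to $+\infty$ or $-\infty$ by the choice of $\eta$. The objective value gives little warning. By Theorem~\ref{th:diam}, it exceeds the global minimum by only $O(p^2/N^2)$.

\begin{remark}\label{rm:strong}
The truncated loss has the composite form of \cite{QCLP}. It is the square of the positive part of $|r|-\max\{r-c,-r-c,0\}$, where $r$ is the residual. To test $\varepsilon$-strong d-stationarity at $x$, one keeps in the last maximum only the pieces that are within $\varepsilon$ of being active at $x$. The point must then minimize the resulting function.

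When $\varepsilon$ is below the margin in Theorem~\ref{th:steer}, only one piece per observation is kept, and the returned point passes the test. So a tolerance equal to a small multiple of $p/N$ does not restore the central limit theorem.

Conversely, let $\varepsilon\ge Cp^{3/2}/N$. By Theorem~\ref{th:diam} and $\max_i\|\xi^i\|\le2\sqrt p$, the pieces active at a global minimizer are kept at every $x\in\cS_N$. Hence, with probability tending to one, every $\varepsilon$-strong d-stationary point in $\cS_N$ is a global minimizer.
\end{remark}

\section{Concluding Remarks}

The stationary solutions near a nondegenerate population solution differ on the scale $p/N$, while the standard error of one coefficient is of order $N^{-1/2}$. Inference that ignores the algorithm is justified when the first quantity is negligible relative to the second. Otherwise it can fail, even in the simplest Gaussian models.

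The results have three limitations. First, they are local to a nondegenerate population stationary point. Second, without a symmetry of the design, Corollary~\ref{co:clt} covers all but a vanishing fraction of the coordinates, rather than every direction. Third, both lower bounds use the fact that all kinks of the loss are concave. For models that also have convex kinks, such as piecewise affine regression or phase retrieval with additive noise, we have proved only the upper bounds. Whether $\sqrt N$ is the exact threshold for each of these models remains open.

\begin{thebibliography}{99}

\bibitem{BSZ} {\sc P.C.\ Bellec, Y.\ Shen and C.-H.\ Zhang}. Asymptotic normality of robust $M$-estimators with convex penalty. arXiv:2107.03826 (2021).

\bibitem{BLM} {\sc S.\ Boucheron, G.\ Lugosi and P.\ Massart}. {\sl Concentration Inequalities}. Oxford University Press (2013).

\bibitem{CN} {\sc C.\ Caroli and P.\ Nozi\`eres}. Hysteresis and elastic interactions of microasperities in dry friction. {\sl European Physical Journal B} 4 (1998) 233--246.

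\bibitem{CFTZ} {\sc X.\ Chen, O.\ Fu, J.\ Tu and Y.\ Zhang}. Subgradient methods for nonsmooth sample average approximation. arXiv:2611.02534 (2026).

\bibitem{DD} {\sc D.\ Davis and D.\ Drusvyatskiy}. Graphical convergence of subgradients in nonconvex optimization and learning. {\sl Mathematics of Operations Research} 47 (2022) 209--231.

\bibitem{HS} {\sc X.\ He and Q.-M.\ Shao}. On parameters of increasing dimensions. {\sl Journal of Multivariate Analysis} 73 (2000) 120--135.

\bibitem{Led} {\sc R.R.\ Lederman, D.\ Silva-S\'anchez, Z.\ Chen, G.\ Mordant, A.\ Balanov and T.\ Bendory}. The catastrophic failure of the $k$-means algorithm in high dimensions, and how Hartigan's algorithm avoids it. arXiv:2602.09936 (2026).

\bibitem{MBM} {\sc S.\ Mei, Y.\ Bai and A.\ Montanari}. The landscape of empirical risk for nonconvex losses. {\sl Annals of Statistics} 46 (2018) 2747--2774.

\bibitem{Pollard} {\sc D.\ Pollard}. Asymptotics for least absolute deviation regression estimators. {\sl Econometric Theory} 7 (1991) 186--199.

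\bibitem{QCLP} {\sc Z.\ Qi, Y.\ Cui, Y.\ Liu and J.-S.\ Pang}. Statistical analysis of stationary solutions of coupled nonconvex nonsmooth empirical risk minimization. arXiv:1910.02488 (2019).

\bibitem{Ruan} {\sc F.\ Ruan}. On the uniform convergence of subdifferentials in stochastic optimization and learning. {\sl Mathematics of Operations Research} (2025).

\bibitem{RV} {\sc M.\ Rudelson and R.\ Vershynin}. The Littlewood--Offord problem and invertibility of random matrices. {\sl Advances in Mathematics} 218 (2008) 600--633.

\bibitem{SX} {\sc A.\ Shapiro and H.\ Xu}. Uniform laws of large numbers for set-valued mappings and subdifferentials of random functions. {\sl Journal of Mathematical Analysis and Applications} 325 (2007) 1390--1399.

\bibitem{TV} {\sc M.\ Telgarsky and A.\ Vattani}. Hartigan's method: $k$-means clustering without Voronoi. {\sl Proceedings of AISTATS} (2010) 820--827.

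\bibitem{TR} {\sc L.\ Tian and J.O.\ Royset}. Lipschitzian SLLNs for random functions. arXiv:2607.20411 (2026).

\bibitem{Ver} {\sc R.\ Vershynin}. {\sl High-Dimensional Probability}. Cambridge University Press (2018).

\bibitem{WDJ} {\sc P.\ Wang, M.\ D\'iaz and L.\ Jiang}. Benign population landscapes do not transfer to empirical risk minimization in nonsmooth optimization. arXiv:2611.01384 (2026).

\end{thebibliography}
\end{document}
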